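# The Erdős–Rothschild problem with many colours and arbitrary forbidden cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\mathbf k=(k_1,\dots,k_s)$, let $F(n;\mathbf k)$ be the largest number of $s$-edge-colourings with no $K_{k_c}$ in colour $c$ that an $n$-vertex graph can have. We determine $\lim_n \ln F(n;\mathbf k)/\binom n2$ for every $\mathbf k$, up to an error that is exponentially small in $s$ and independent of the clique sizes. We also show that, for all but finitely many pairs $(k,s)$ with $s\ge4$, the limit for $\mathbf k=(k,\dots,k)$ is exactly the maximum of the expected logarithmic Hamming distance over all probability measures on $[k-1]^s$. Consequences include a theorem of Erdős–Stone type for counting colourings, and the exact limit for two infinite families. The main tool is a product form of Turán's theorem.

## 1. Introduction and results

Fix integers $k_1,\dots,k_s\ge3$, and put $\mathbf k:=(k_1,\dots,k_s)$ and $q_c:=k_c-1$. A colouring of the edges of a graph with colours from $[s]:=\{1,\dots,s\}$ is *$\mathbf k$-valid* if no colour $c$ contains $K_{k_c}$. Let $F(n;\mathbf k)$ be the largest number of $\mathbf k$-valid colourings of an $n$-vertex graph, and call the graphs attaining it *extremal*. We write $(k;s)$ for the constant sequence of length $s$, and $T_r(n)$ for the $r$-partite Turán graph. All logarithms are natural.

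### 1.1. Previous work

The problem of finding $F(n;(k;s))$ was raised by Erdős and Rothschild in 1974 [9]. Yuster [18] settled the case $(3;2)$. Alon, Balogh, Keevash and Sudakov [1] proved that, for large $n$, the graph $T_{k-1}(n)$ is extremal when $s\le3$ but not when $s\ge4$. For $s\ge4$, the growth rate has been determined in the literature for $(3;4)$ and $(4;4)$ [1, 17], for $(3;5)$ and $(3;6)$ [5], and for $(3;7)$ [15]. Unequal clique sizes were treated for two colours in [14, 15].

Pikhurko, Staden and Yilma [16] reduced the general question to an optimisation problem, which we state as follows. A *template* consists of a finite set $V$, a probability measure $\mu$ on $V$ with positive masses, and graphs $G_1,\dots,G_s$ on $V$ such that $G_c$ is $K_{k_c}$-free. Let $d(x,y)$ be the number of these graphs that contain $xy$, so that $d(x,x)=0$. Put $f(0):=0$ and $f(d):=\ln d$ for $d\ge1$, and define
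$$Q(\mathbf k):=\max\ \mathbb E f(d(x,y)).$$
The maximum is over all templates, and $x,y$ are independent with law $\mu$.

A template attaining the maximum is *optimal*. It is *basic* if $d(x,y)\ge2$ for all $x\ne y$. Symmetrisation turns any optimal template into a basic optimal one without increasing the number of vertices (see Section 2).

**Theorem 1** (Pikhurko, Staden and Yilma [16]). *For every $\mathbf k$ we have $F(n;\mathbf k)=\exp\big(Q(\mathbf k)\binom n2+o(n^2)\big)$, and for every $n$ some extremal graph is complete multipartite. If $n$ is large and some extremal graph is complete $r$-partite, then there is an optimal template with at most $r$ vertices.*

The difficulty in using this theorem is that the $G_c$ are arbitrary clique-free graphs, and $|V|$ is bounded only by a Ramsey number. The general estimate available is that of [1]:
$$Q((k;s))=\ln\frac{(k-2)s}{k-1}+o(1)\qquad\text{as }k+s\to\infty. \tag{1}$$

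Systems of clique-free graphs also arise in set-colouring Ramsey theory. There Conlon, Fox, He, Mubayi, Suk and Verstraëte [7] built colourings from codes, and Conlon, Fox, Pham and Zhao [8] used stability to obtain an approximate converse near the zero-rate threshold.

### 1.2. New results

Every probability measure on $[q_1]\times\dots\times[q_s]$ gives a template on its support, in which $G_c$ joins the words that differ in coordinate $c$. Here $d$ is the Hamming distance. We call these *code templates*. The uniform measure gives the *product template*, for which $d(x,y)$ is distributed as
$$X:=X_1+\dots+X_s,$$
where the $X_c\in\{0,1\}$ are independent and $\mathbb P(X_c=0)=1/q_c$. Our first result says that no template does appreciably better, whatever the clique sizes are.

**Theorem 2.** *There is an absolute constant $s_0$ such that, for all $s\ge s_0$ and all $k_1,\dots,k_s\ge3$,*
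$$\mathbb Ef(X)\ \le\ Q(\mathbf k)\ \le\ \mathbb Ef(X)+5e^{-s/15}.$$

In particular, (1) sharpens, uniformly in $k$, to
$$Q((k;s))=\frac1{(k-1)^s}\sum_{j=1}^s\binom sj(k-2)^j\ln j+O(e^{-s/15}).$$
An exponential error term is unavoidable: we show in Section 4.3 that $Q((3;s))\ge \mathbb Ef(X)+2^{-s}\ln2$.

Our second result describes optimal templates exactly.

**Theorem 3.** *There are absolute constants $s_0$ and $C$ with the following property. In every basic optimal template for $\mathbf k$, the graph $G_c$ is complete multipartite with at most $q_c$ parts whenever*

1. *$s\ge s_0$ and $k_c\le e^{s/200}$, or*
2. *$s\ge4$ and $q_c\le(\min_iq_i)^2/(Cs^7)$.*

Part 1 places no condition on the other clique sizes. For constant sequences, the two parts together cover all but finitely many cases.

**Corollary 4.** *For all but finitely many pairs $(k,s)$ with $k\ge3$ and $s\ge4$, every basic optimal template for $(k;s)$ is a code template. In particular, it has at most $(k-1)^s$ vertices, and*
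$$\lim_{n\to\infty}\frac{\ln F(n;(k;s))}{\binom n2}=\max_\mu\sum_{x\ne y}\mu(x)\mu(y)\ln d_{\rm H}(x,y),$$
*where $\mu$ ranges over the probability measures on $[k-1]^s$ and $d_{\rm H}$ is the Hamming distance.*

It follows that, as in the Erdős–Stone theorem, only the chromatic numbers of the forbidden graphs matter.

**Corollary 5.** *Suppose that every colour satisfies one of the two conditions of Theorem 3, and let $H_c$ be a graph of chromatic number $k_c$ for each $c$. Then the largest number of colourings of an $n$-vertex graph with no $H_c$ in colour $c$ is $\exp\big(Q(\mathbf k)\binom n2+o(n^2)\big)$.*

Guided by the solved cases and by Hadamard matrices, Pikhurko and Staden [15] asked whether $T_{4\ell}(n)$ is the extremal graph for $(3;4\ell-1)$. The answer is negative for all large $\ell$.

**Corollary 6.** *If $s\ge s_0$ and $n\ge n_0(\mathbf k)$, then every complete multipartite extremal graph has at least $e^{s/15}/5$ parts.*

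Finally, we evaluate $Q$ exactly for two families. For $1\le j<s$ let
$$\lambda_j:=\binom sj\int_0^\infty(1-e^{-\tau})^je^{-(s-j)\tau}\,\frac{d\tau}\tau .$$
Let $t=t(s)$ be the least integer with $\lambda_1+\dots+\lambda_t\ge\ln s$. We will see that such a $t<s$ exists.

**Corollary 7.**

1. *If $s\ge s_0$, $k_2,\dots,k_s\le e^{s/200}$ and $k_1>q_2\cdots q_s$, then $Q(\mathbf k)=\mathbb E\ln(1+X_2+\dots+X_s)$.*
2. *For all but finitely many pairs $(q,s)$ such that $s\ge4$ and $q\ge s-1$ is a prime power,*
$$Q((q+1;s))=(1-q^{-t})\ln s-\sum_{j<t}\lambda_j(q^{-j}-q^{-t}).$$

In outline, we write the logarithm as a mixture of exponentials and aim for the inequality $\mathbb Ee^{-\tau d}\ge\mathbb Ee^{-\tau X}$. We prove it for all templates when $\tau$ is a small multiple of $s^{-1/2}$. This is enough to show that, in an optimal template, the colours with small $q_c$ are $q_c$-partite. That structure yields the inequality for constant $\tau$, and repeating the argument gives exponential bounds.

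Section 2 contains two weighted versions of Turán's theorem, and Section 3 proves the exponential inequality. The results above are derived in Section 4, and Section 5 discusses what remains open.

We use the following notation. Given $(V,\mu)$, write $|A|:=\mu(A)$ for $A\subseteq V$. Sets of ordered pairs are measured by $\mu\times\mu$. For a graph on $V$, let $M(x)$ be the set of vertices not adjacent to $x$, including $x$ itself. Put $\nu(x):=|M(x)|$ and $\bar\nu:=\mathbb E_x\nu(x)$. The Motzkin–Straus theorem [13] states that
$$\bar\nu\ge1/q\quad\text{for every $K_{q+1}$-free graph.} \tag{2}$$
In a template, $M_c,\nu_c,\bar\nu_c$ refer to $G_c$. We let $a(x,y):=s-d(x,y)$ count the colours missing from $xy$, and $a_c(x,y)$ count the missing colours other than $c$.

## 2. Symmetrisation and weighted Turán problems

A *weight function* on $(V,\mu)$ is a symmetric map $w:V^2\to[0,\infty)$ that vanishes on the diagonal. Put $w(x,A):=\sum_{y\in A}\mu(y)w(x,y)$. The weight of a graph is the sum of $\mu(x)\mu(y)w(x,y)$ over its ordered adjacent pairs. A $K_{q+1}$-free graph on $V$ is *heaviest* if it has maximum weight among all such graphs.

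Giving $x$ the neighbourhood $V\setminus(M(v)\cup\{x\})$ creates no $K_{q+1}$. So a heaviest graph satisfies
$$w(x,M(x))\le w(x,M(v))\qquad\text{for all }x,v\in V. \tag{3}$$

**Lemma 8.** *Let $g:\{0,\dots,s\}\to\mathbb R$ be non-decreasing. Then $\mathbb Eg(a(x,y))$ attains a minimum $L$ over all templates, and every minimiser has the following properties.*

1. *For all $v_1,\dots,v_s\in V$ we have $\mathbb E_y\,g(\#\{c:y\in M_c(v_c)\})\ge L$. Moreover, $\mathbb E_y\,g(a(x,y))=L$ for every $x$.*
2. *Each $G_c$ is a heaviest $K_{k_c}$-free graph for the weight function given by $g(a_c(x,y)+1)-g(a_c(x,y))$ for $x\neq y$.*

*Proof.* We symmetrise as in [16]. If $d(x,y)=0$ for some $x\ne y$, then the objective is affine in the amount of mass moved from $x$ to $y$. One of the two vertices can therefore be eliminated without increasing it. So it suffices to consider templates with fewer vertices than the Ramsey number of $\mathbf k$, and the minimum exists by compactness.

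For part 1, add a vertex whose neighbourhood in $G_c$ is $V\setminus M_c(v_c)$ for each $c$. Give it mass $\varepsilon$ and scale the other masses by $1-\varepsilon$. The result is a template, and the inequality follows by differentiating at $\varepsilon=0$. In particular, $\mathbb E_yg(a(x,y))\ge L$ for every $x$. The average over $x$ is $L$, so equality holds throughout.

Part 2 holds because, with the other graphs fixed, the objective is a constant minus the weight of $G_c$. $\square$

Optimal templates are the minimisers for $g(j)=-f(s-j)$. Since $f(1)=f(0)$, the elimination step then also applies to pairs with $d(x,y)=1$, and it produces a basic optimal template.

The next lemma is a weighted relative of the results in [2, 4], by which the largest clique-free subgraphs of a very dense graph are partite. It is essential for us that $\delta$ does not depend on $q$.

**Lemma 9.** *There is an absolute constant $\delta\in(0,1)$ with the following property. Let $q\ge2$, and let $w$ be a weight function such that, for all $x\in V$ and $A\subseteq V$,*
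$$(1-\delta)|A|-\frac\delta q\ \le\ w(x,A)\ \le\ \frac32|A|+\frac\delta q\qquad\text{and}\qquad w(x,V)\le1+\delta. \tag{4}$$
*Then every heaviest $K_{q+1}$-free graph $G$ is $q$-partite.*

*Proof.* We take $\delta$ sufficiently small. All implicit constants are absolute and independent of $\delta$. Let $b:=\min_x\nu(x)$.

*Step 1: $1/q\le2b$, and $\nu(x)=(1+O(\delta))b$ for all $x$.* By (3) and (4),
$$(1-\delta)\nu(x)-\delta/q\le w(x,M(v))\qquad\text{for all }x,v. \tag{5}$$
Choose $v$ with $\nu(v)=b$ and average over $x$. The symmetry of $w$, together with (2) and (4), gives $(1-2\delta)\bar\nu\le(1+\delta)b$. Hence $1/q\le\bar\nu=(1+O(\delta))b\le 2b$. With the same $v$, (5) and the upper bound in (4) give $\nu(x)\le2b$ for all $x$.

Applying (4) to $V\setminus A$ shows that $w(x,A)\le|A|+3\delta$ for all $A$. Thus $\mathbb E_y\max\{w(x,y)-1,0\}\le3\delta$. Averaging (5) over $v$ now gives
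$$(1-\delta)\nu(x)-\delta/q\le\mathbb E_y[w(x,y)\nu(y)]\le\bar\nu+6\delta b,$$
which completes this step.

*Step 2: each $M(v)$ is almost independent and almost completely joined to the rest.* Let $I(v)$ be the measure of the adjacent pairs in $M(v)\times M(v)$. Let $J(v)$ be the measure of the non-adjacent pairs in $M(v)\times(V\setminus M(v))$. Then
$$\sum_{x\in M(v)}\mu(x)\nu(x)=\nu(v)^2-I(v)+J(v),$$
so $J(v)=I(v)+O(\delta b^2)$ by Step 1.

As in Erdős's degree majorisation argument (see [11]), delete all edges inside $M(v)$ and join $M(v)$ completely to its complement. The graph stays $K_{q+1}$-free. By (4), the weight lost is at most $\frac32I(v)+O(\delta b^2)$, and the weight gained is at least $2(1-\delta)J(v)-O(\delta b^2)$. The gain cannot exceed the loss, so
$$I(v),\,J(v)=O(\delta b^2).$$

*Step 3: an equivalence relation.* Let $\beta:=|M(u)\cap M(v)|$. A pair in $(M(u)\cap M(v))\times(M(u)\setminus M(v))$ is counted by $I(u)$ if it is adjacent, and by $J(v)$ otherwise. Hence $\beta(\nu(u)-\beta)=O(\delta b^2)$.

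Write $u\sim v$ if $\beta\ge b/2$. In that case $|M(u)\triangle M(v)|=O(\delta b)$. It follows that $\sim$ is an equivalence relation.

*Step 4: the classes are independent.* Let $uv$ be an edge and put $Z:=M(u)\cup M(v)$. Then $G-Z$ is $K_{q-1}$-free. So we obtain a $K_{q+1}$-free graph by replacing $G[Z]$ with any bipartite graph and joining $Z$ completely to $V\setminus Z$.

A random bipartition of $Z$ shows that this can be done so that the non-edges meeting $Z$ have weight at most
$$\frac12\sum_{x\in Z}\mu(x)w(x,Z)\le|Z|\Big(\frac34|Z|+O(\delta b)\Big).$$
In $G$, the non-edges meeting $Z$ have weight at least
$$\sum_{x\in Z}\mu(x)w(x,M(x))\ge|Z|(1-O(\delta))b.$$
As $G$ is heaviest, $|Z|\ge(4/3-O(\delta))b$. Hence $u\not\sim v$.

*Step 5: there are at most $q$ classes.* Let $[v]$ be the class of $v$. Every $x\in M(v)\setminus[v]$ is adjacent to a subset of $M(v)$ of measure at least $b/2$. Therefore
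$$|M(v)\setminus[v]|\le2I(v)/b=O(\delta b),$$
and in particular $|[v]|\ge b/2$.

Choose one vertex from each class, independently and with probability proportional to $\mu$. For each pair of classes, consider the event that their chosen vertices are non-adjacent. By the last two bounds, the events involving any given class have total probability $O(\delta)$.

The asymmetric Local Lemma [12] says that all events can be avoided if each of them, together with those on which it depends, has total probability at most $1/8$. So the chosen vertices form a clique with positive probability, and there are at most $q$ classes. $\square$

If the density of $G$ is known to be very close to the Turán density, then much cruder information about $w$ suffices. We use two classical results about a $K_{q+1}$-free graph on $N$ vertices:

- if it has $e(T_q(N))-m$ edges, then it can be made $q$-partite by deleting at most $m$ edges (Füredi [11]);
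- if its minimum degree exceeds $(1-\frac3{3q-1})N$, then it is $q$-partite (Andrásfai, Erdős and Sós [3]).

Both transfer to $(V,\mu)$ by taking large blow-ups. For the first, note that a best partition of a blow-up can be chosen to keep twins together.

**Lemma 10.** *Let $q,s\ge2$, and let $w$ be a weight function with $1/s\le w(x,y)\le1$ for $x\ne y$. If a heaviest $K_{q+1}$-free graph $G$ satisfies $\bar\nu\le1/q+1/(250s^2q^6)$, then it is $q$-partite.*

*Proof.* Put $\varepsilon:=1/(250s^2q^6)$ and $\eta:=\sqrt{3\varepsilon}\le1/(9sq^3)$. By Füredi's theorem there is a partition $V_1,\dots,V_q$ in which the adjacent pairs inside parts have measure $I\le\varepsilon$. Let $J$ be the measure of the non-adjacent pairs lying in different parts. From $\bar\nu=\sum_i|V_i|^2-I+J$ we get
$$\sum_i(|V_i|-1/q)^2+J\le2\varepsilon .$$
So each $|V_i|$ is within $\eta$ of $1/q$, and $I+J\le\eta^2$.

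Call $v\in V_i$ *typical* if $|M(v)\triangle V_i|\le\eta$. Such a vertex has $\nu(v)\le1/q+2\eta$. By Markov's inequality, the atypical vertices have total measure at most $\eta$.

Let $x$ be atypical. If $|V_i\setminus M(x)|>q\eta$ for all $i$, then we can greedily choose pairwise adjacent typical vertices $v_i\in V_i\setminus M(x)$. Together with $x$ they form a $K_{q+1}$, which is impossible. So $|V_i\setminus M(x)|\le q\eta$ for some $i$.

Take a typical $v\in V_i$. By (3),
$$\frac{|M(x)\setminus M(v)|-\mu(x)}s\le w(x,M(x)\setminus M(v))\le w(x,M(v)\setminus M(x))\le(q+1)\eta .$$
Since $\mu(x)\le\eta$, we conclude that every vertex $x$, typical or not, satisfies
$$\nu(x)\le\frac1q+3sq\eta\le\frac1q+\frac1{3q^2}<\frac3{3q-1}.$$
The Andrásfai–Erdős–Sós theorem finishes the proof. $\square$

## 3. A product form of Turán's theorem

From now on $\delta$ is the constant of Lemma 9, and $C$ is sufficiently large in terms of $\delta$.

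**Lemma 11.** *Let $s\ge1$ and $\tau>0$, and put $\kappa:=e^\tau-1$. Suppose that*

*(a) $\tau\le1/(C\sqrt s)$, or*

*(b) $\tau\le1/5$ and $q_c\ge Cs^3$ for all $c$.*

*Then every template satisfies*
$$\mathbb E\,e^{\tau a(x,y)}\ \ge\ \prod_{c=1}^s\Big(1+\frac\kappa{q_c}\Big). \tag{6}$$

The product template gives equality. For $s=1$ the inequality is just (2). The idea of the proof is that, in a template minimising the left side, one colour must be partite, and such a colour can be removed.

### 3.1. Two auxiliary results

Call a family of graphs $G_c$ on $V$ *$\tau$-good* if it satisfies (6) for every probability measure on $V$. The empty family is $\tau$-good.

**Proposition 12.** *Let $\tau>0$. If $G_1$ is $q_1$-partite and $(G_2,\dots,G_s)$ is $\tau$-good, then $(G_1,\dots,G_s)$ is $\tau$-good.*

*Proof.* Let $V_1,\dots,V_{q_1}$ be the parts of $G_1$, and put $\Pi:=\prod_{c\ge2}(1+\kappa/q_c)$. Pointwise,
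$$e^{\tau a}\ge e^{\tau a_1}\Big(1+\kappa\sum_i\mathbf 1_{V_i\times V_i}\Big).$$
Apply the hypothesis to $\mu$ and to its conditional measure on each part of positive measure. This gives
$$\mathbb Ee^{\tau a}\ge\Pi\Big(1+\kappa\sum_i|V_i|^2\Big)\ge\Pi\,(1+\kappa/q_1).\qquad\square$$

**Proposition 13.** *Let $\Lambda:=\sum_c1/q_c$ and $K\ge1$ satisfy $K\Lambda\le1/2$. Let $g$ be non-decreasing, with $j\le g(j)\le j+K(2^j-1-j)$ for $0\le j\le s$. Then every vertex $x$ of a template minimising $\mathbb Eg(a)$ satisfies*
$$\mathbb E_y\,g(a(x,y))\le2\Lambda\qquad\text{and}\qquad\mathbb E_y\big[g(a(x,y))-a(x,y)\big]\le17sK\Lambda^2 .$$

*Proof.* Let $Y$ be a sum of independent indicators with $\mathbb EY=p\le1$. Then $\mathbb E2^Y\le e^p\le1+p+p^2$. Hence, whenever the left sides are defined,
$$\mathbb Eg(Y)\le p+Kp^2\qquad\text{and}\qquad\mathbb Eg(1+Y)\le1+p+3Kp. \tag{7}$$
Comparison with the product template shows that the minimum $L$ is at most $\Lambda+K\Lambda^2\le2\Lambda$. Lemma 8(1) now gives the first assertion. In particular, $\sum_c\nu_c(y)\le2\Lambda$ for every $y$.

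Fix $x$ and $c$. Apply Lemma 8(1) with $v_c=x$ and with the other $v_i$ drawn independently from $\mu$. For fixed $y$, the events $y\in M_i(v_i)$ with $i\ne c$ are independent, with probabilities $\nu_i(y)$. So (7) gives
$$L\le\nu_c(x)+\sum_{i\ne c}\bar\nu_i+4K\Lambda^2+6K\Lambda\,\nu_c(x)\le\nu_c(x)+\sum_{i\ne c}\bar\nu_i+16K\Lambda^2 .$$
On the other hand, $L\ge\mathbb Ea=\sum_i\bar\nu_i$. By (2), it follows that $\nu_c(x)\ge1/q_c-16K\Lambda^2$. Summing over $c$ gives $\mathbb E_ya(x,y)\ge\Lambda-16sK\Lambda^2$. Subtracting this from $L\le\Lambda+K\Lambda^2$ proves the second assertion. $\square$

### 3.2. Proof of Lemma 11

Both (a) and (b) are preserved when a colour is deleted, so we may use induction on $s$, starting from the empty family. Take a template minimising $\mathbb Ee^{\tau a}$, and assume that $q:=q_1$ is the smallest of the $q_c$. By Proposition 12, it suffices to prove that $G_1$ is $q$-partite.

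Splitting a vertex into twins that are non-adjacent in all colours does not change the distribution of $a$. We may therefore assume that
$$\mu(x)e^{\tau s}\le\delta/(2q)\quad\text{for all }x. \tag{8}$$
By Lemma 8(2), $G_1$ is heaviest for any weight function that equals a positive constant times $e^{\tau a_1}$ off the diagonal. We show that a suitable constant makes (4) hold. Lemma 9 then completes the proof.

*Case (a).* Write the minimum as $e^{\tau m}$, where $0\le m\le s$. Since $\kappa\le\tau+\tau^2\le2\tau$, comparison with the product template gives $m\le2s/q$. By Lemma 8(1) and Jensen's inequality,
$$\sum_c\nu_c(y)=\mathbb E_x\,a(x,y)\le m\qquad\text{for every }y. \tag{9}$$

Fix $x$, abbreviate $a(x,y)$ to $a$, and put $\rho(y):=e^{\tau(a-m)/2}$. Lemma 8(1) gives $\mathbb E_y\rho^2=1$. We claim that $\rho$ is close to $1$.

Independently for each $c$, let $v_c$ equal $x$ with probability $1/2$, and draw it from $\mu$ otherwise. For fixed $y$, the events $y\in M_c(v_c)$ are independent. By (9), their probabilities sum to at most $(a+m)/2$. So Lemma 8(1) gives
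$$e^{\tau m}\le\mathbb E_y\,e^{\kappa(a+m)/2}\le\mathbb E_y\Big[e^{\tau(a+m)/2}\big(1+\tau^2(a+m)\big)\Big],$$
where we used $e^u\le1+2u$ for $0\le u\le1$. Dividing by $e^{\tau m}$, we obtain
$$1-\mathbb E_y\rho\le\tau^2\,\mathbb E_y[\rho\,(a+m)].$$
Let $h:=\mathbb E_y(\rho-1)^2=2-2\mathbb E_y\rho$. Using $\rho\le2+(\rho-1)^2$ and (9), we get $h\le8\tau^2m+4\tau^2sh$. Therefore
$$h\le16\tau^2m\le\frac{32}{C^2q}.$$

Now take $w(x,y):=e^{\tau(a_1(x,y)-m)}$ for $y\ne x$. Then $e^{-\tau}\rho^2\le w\le\rho^2$ for $y\neq x$, and hence $w(x,V)\le1$. Moreover,
$$|\rho^2-1|\le2|\rho-1|+(\rho-1)^2\le\frac\delta2+\frac3\delta(\rho-1)^2.$$
Using (8) for the term $y=x$, we find that every $A\subseteq V$ satisfies
$$e^{-\tau}\Big(1-\frac\delta2\Big)|A|-\frac{3h}\delta-\frac\delta{2q}\ \le\ w(x,A)\ \le\ \Big(1+\frac\delta2\Big)|A|+\frac{3h}\delta .$$
This implies (4) when $C$ is large.

*Case (b).* Here $\kappa\le1/4$ and $\Lambda\le s/q$. Our template also minimises $\mathbb Eg(a)$ for
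$$g(j):=\frac{(1+\kappa)^j-1}\kappa=\sum_{i\ge1}\binom ji\kappa^{i-1},$$
and Proposition 13 applies with $K=1$.

Take $w:=e^{\tau a_1}$ off the diagonal, so that $1\le w\le1+\kappa g(a)$ there. Together with (8), this gives the lower bound in (4). It also gives $w(x,V)\le1+2\kappa\Lambda\le1+\delta$.

If $a\le1$, then $w\le3/2$. If $a\ge2$, then $g(a)-a\ge\kappa\binom a2\ge\kappa a^2/4$, and hence
$$w-\tfrac32\le\kappa(g(a)-a)+\kappa a-\tfrac12\le\kappa(g(a)-a)+\tfrac12\kappa^2a^2\le3\kappa(g(a)-a).$$
So Proposition 13 yields
$$w(x,A)\le\frac32|A|+\frac{17s^3}{q^2}\le\frac32|A|+\frac\delta q .$$
Thus (4) holds in this case too. $\square$

## 4. Proofs of the main results

### 4.1. Proof of Theorems 2 and 3(1)

The following lemma passes from exponentials to the logarithm. We will apply it twice.

**Lemma 14.** *Let $1/s\le\sigma\le1/5$ and $\xi:=\sigma^{-1}e^{-\sigma s/3}$. Suppose that a basic optimal template satisfies (6) for all $\tau\in(0,\sigma]$. Then*

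1. *$\mathbb Ef(X)\le Q(\mathbf k)\le\mathbb Ef(X)+\xi-\sum_x\mu(x)^2$;*
2. *$G_c$ is $q_c$-partite whenever $10^6s^6q_c^{12}\,\xi\le1$.*

*Proof.* For $d\ge1$ we have $f(d)=\int_0^\infty(e^{-\tau}-e^{-\tau d})\,d\tau/\tau$. For $d\geq0$ define the truncation
$$\tilde f(d):=\int_0^\infty\big(e^{-\tau}-\mathbf 1_{\tau\le\sigma}\,e^{-\tau d}\big)\frac{d\tau}\tau .$$
If $d\ge1$, then $\tilde f(d)-f(d)=\int_\sigma^\infty e^{-\tau d}\,d\tau/\tau$. Also $\tilde f(0)=\ln(1/\sigma)-\gamma>1$, where $\gamma$ is Euler's constant. Hence, for all integers $d\ge0$,
$$\mathbf 1_{d=0}\le\tilde f(d)-f(d)\le\sigma^{-1}e^{-\sigma d}. \tag{10}$$
Since every $q_c\ge2$, we have $\mathbb Ee^{-\sigma X}\le((1+e^{-\sigma})/2)^s\le e^{-\sigma s/3}$. Thus $\mathbb E\tilde f(X)\le\mathbb Ef(X)+\xi$.

Let $D(\tau):=\mathbb Ee^{\tau a}-\mathbb Ee^{\tau(s-X)}$, which is non-negative on $(0,\sigma]$ by hypothesis. Then
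$$\mathbb E\tilde f(d)=\mathbb E\tilde f(X)-\int_0^\sigma e^{-\tau s}D(\tau)\frac{d\tau}\tau .$$
Combining this with (10), and using the product template for the lower bound, we obtain
$$\mathbb Ef(X)\le Q(\mathbf k)\le\mathbb Ef(X)+\xi-\sum_x\mu(x)^2-\int_0^\sigma e^{-\tau s}D(\tau)\frac{d\tau}\tau . \tag{11}$$
This proves part 1, and it shows that the integral is at most $\xi$.

Let $\varepsilon:=\sum_c(\bar\nu_c-1/q_c)\le s$. Every summand is non-negative by (2). For $0<\tau\le\varepsilon/(2s^2)$ we have $\tau s\le1/2$, so $\tau\le\sigma$ and $e^{-\tau s}\ge1/2$. In this range, the bounds $1+u\le e^u\le1+u+u^2$ for $0\le u\le1$ give
$$D(\tau)\ge\tau\varepsilon-\tau^2s^2\ge\tau\varepsilon/2 .$$
So the integral in (11) is at least $\varepsilon^2/(8s^2)$, and $\varepsilon\le3s\sqrt\xi$.

Under the condition in part 2, it follows that $\bar\nu_c\le1/q_c+1/(250s^2q_c^6)$. By Lemma 8(2), $G_c$ is heaviest for the weights $\ln(1+1/d')$, where $d'$ is the number of other colours on the pair. As the template is basic, $1\le d'\le s-1$, so these weights lie in $[1/s,1]$. Lemma 10 now applies. $\square$

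Let $s$ be sufficiently large, and fix any basic optimal template.

By Lemma 11(a), we may apply Lemma 14 with $\sigma=1/(C\sqrt s)$. Then $\xi=C\sqrt s\,e^{-\sqrt s/(3C)}$, which decays faster than any power of $s$. Hence $G_c$ is $q_c$-partite for every colour with $q_c<Cs^3$.

By Lemma 11(b), the graphs of the remaining colours form a $\tau$-good family for every $\tau\le1/5$. Using Proposition 12, we add the colours with $q_c<Cs^3$ to this family one at a time. It follows that the whole template satisfies (6) for every $\tau\le1/5$.

We can therefore apply Lemma 14 again, now with $\sigma=1/5$ and $\xi=5e^{-s/15}$. Part 1 gives Theorem 2, together with the bound
$$\sum_x\mu(x)^2\le5e^{-s/15}. \tag{12}$$
Since $12/200<1/15$, part 2 shows that $G_c$ is $q_c$-partite whenever $k_c\le e^{s/200}$. Finally, $G_c$ is heaviest for weights that are positive off the diagonal, so it contains all edges between its parts. This proves Theorem 3(1). None of the lower bounds required of $s$ depended on $\mathbf k$. $\square$

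### 4.2. Proof of Theorem 3(2)

Let $q:=\min_iq_i$. The hypothesis implies that $q\ge Cs^7$. Put $\ell:=\ln\frac s{s-1}\in[\frac1s,\frac1{s-1}]$ and
$$g(j):=\frac{\ln s-f(s-j)}\ell .$$
Optimal templates minimise $\mathbb Eg(a)$. We have $g(0)=0$, $g(1)=1$ and $g\le s^2$.

We also have $g(j)\ge j+1/s$ for $2\le j\le s$. For $j<s$ this follows from convexity, as
$$g(j)-j\ge g(2)-2=-\frac1\ell\ln\Big(1-\frac1{(s-1)^2}\Big)\ge\frac1{s-1}.$$
For $j=s$ it follows from $\ln s-s\ell\ge\ln4-4\ln(4/3)>1/5$.

Proposition 13 applies with $K=s^2$ and $\Lambda\le s/q$. For every $x$, it gives
$$\mathbb P_y(a\ge1)\le\frac{2s}q\qquad\text{and}\qquad\mathbb P_y(a\ge2)\le\frac{17s^6}{q^2}\le\frac{17}{Csq_c}.$$
The event $a\ge2$ includes the case $y=x$.

By Lemma 8(2), $G_c$ is heaviest for $w=\ell^{-1}\ln(1+1/d')$, with $1\le d'\le s-1$ as before. Off the diagonal we have $1\le w\le s$. Moreover, $w=1$ if $a=0$, and $w\le\frac{s-1}{s-2}\le\frac32$ if $a=1$. Consequently
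$$|A|-\frac{17}{Cq_c}\le w(x,A)\le\frac32|A|+\frac{17}{Cq_c}\qquad\text{and}\qquad w(x,V)\le1+\frac{2s^2}q .$$
Lemma 9 shows that $G_c$ is $q_c$-partite. It is complete multipartite because $w$ is positive off the diagonal. $\square$

### 4.3. Proofs of the corollaries

*Proof of Corollary 4.* If neither condition of Theorem 3 holds, then $k-1<Cs^7$, and either $s<s_0$ or $k>e^{s/200}$. Only finitely many pairs satisfy this.

For any other pair, label each vertex of a basic optimal template by the word recording its part in each $G_c$. Then $d$ is the Hamming distance. Distinct vertices receive distinct words because the template is basic. Now apply Theorem 1. $\square$

*Proof of Corollary 5.* Blow up a basic optimal template to $n$ vertices in proportion to $\mu$, and let each edge take any colour present on the corresponding pair. This gives $\exp(Q(\mathbf k)\binom n2+O(n))$ colourings. By Theorem 3, colour $c$ is $q_c$-partite in each of them, and hence $H_c$-free.

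Conversely, Erdős, Frankl and Rödl [10] proved that an $H_c$-free graph on $n$ vertices can be made $K_{k_c}$-free by deleting $o(n^2)$ edges. So every colouring that we count becomes $\mathbf k$-valid after $o(n^2)$ edges are deleted. There are $e^{o(n^2)}$ ways to choose and colour these edges, and at most $F(n;\mathbf k)$ ways to colour the rest. $\square$

*Proof of Corollary 6.* Suppose that the graph has $r$ parts. Theorem 1 and symmetrisation give a basic optimal template on at most $r$ vertices. It has $\sum_x\mu(x)^2\ge1/r$, so the claim follows from (12). $\square$

*Proof of Corollary 7.* For part 1, take a basic optimal template, and let $d'$ count the colours $2,\dots,s$ on a pair. Then
$$f(d)\le\ln(1+d')=\int_0^\infty e^{-\tau}(1-e^{-\tau d'})\frac{d\tau}\tau .$$
By Theorem 3 and Proposition 12, the family $(G_2,\dots,G_s)$ is $\tau$-good for all $\tau>0$. Taking expectations gives $Q(\mathbf k)\le\mathbb E\ln(1+X_2+\dots+X_s)$. For equality, take the product template on colours $2,\dots,s$ and let $G_1$ be complete. This is allowed because there are fewer than $k_1$ vertices.

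For part 2, Corollary 4 lets us restrict attention to code templates. We use an interpolation argument of the kind standard in linear programming bounds for the energy of codes (see Cohn and Zhao [6]), adjusted for the value $f(0)=0$.

Put $S_j:=\lambda_1+\dots+\lambda_j$ and $\lambda_s:=\ln s-S_{s-1}$. By the binomial theorem,
$$-\lambda_s=\int_0^\infty\Big((1-e^{-\tau})-(1-e^{-\tau})^s\Big)\frac{d\tau}\tau\ \ge\ \int_0^\infty(e^{-\tau}-e^{-2\tau})\frac{d\tau}\tau=\ln2 . \tag{13}$$
In particular, $t\le s-1$ exists. We claim that
$$\ln s-f(s-a)=\sum_{j=1}^s\lambda_j\binom aj\Big/\binom sj\qquad\text{for }0\le a\le s.$$
For $a<s$, the left side is $\int_0^\infty e^{-s\tau}(e^{a\tau}-1)\,d\tau/\tau$, and we expand $e^{a\tau}$ in powers of $e^\tau-1$. For $a=s$, the claim is the definition of $\lambda_s$.

Let $p_j$ be the probability that two independent $\mu$-random words agree on a uniformly random set of $j$ coordinates. Then $p_1\ge\dots\ge p_s$, and $p_j\ge q^{-j}$ by the Cauchy–Schwarz inequality. The claim gives
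$$\ln s-\mathbb Ef(d)=\sum_{j=1}^s\lambda_jp_j. \tag{14}$$
The right side equals
$$\sum_{j<t}\lambda_jp_j+(\ln s-S_{t-1})p_t+(S_t-\ln s)(p_t-p_s)+\sum_{t<j<s}\lambda_j(p_j-p_s).$$
All coefficients here are non-negative, so this is at least $\sum_{j<t}\lambda_jq^{-j}+(\ln s-S_{t-1})q^{-t}$. This proves the upper bound on $Q$.

Since $s\le q+1$, there is a (possibly extended) Reed–Solomon code of length $s$ and dimension $t$ over $\mathbb F_q$. Its projection to any $t$ coordinates is a bijection. The uniform measure on it therefore has $p_j=q^{-\min\{j,t\}}$, which gives equality. $\square$

We can now justify the remark after Theorem 2. For $q=2$, the uniform measure on the words of even weight has $p_j=2^{-j}$ for $j<s$ and $p_s=2^{1-s}$. The product template has $p_j=2^{-j}$ for all $j$. So (13) and (14) give $Q((3;s))\ge\mathbb Ef(X)+2^{-s}\ln2$.

## 5. Concluding remarks

The constants $s_0$ and $C$ can be computed from the proofs, but they are large, and our method does not decide the finitely many pairs left out of Corollary 4. Theorem 3 also leaves out some colours when the clique sizes are extremely unequal, although Theorem 2 still applies to such sequences. We expect that there are no true exceptions.

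**Conjecture 15.** *For every $\mathbf k$, every basic optimal template is a code template.*

Inequality (6) fails for large $\tau$. For a pentagon and its complement, the left side is asymptotic to $e^{2\tau}/5$ and the right side to $e^{2\tau}/4$. We do not know whether (6) holds for all templates once $\tau$ is below some absolute constant.

For fixed $k$ and large $s$, we have not found the exact maximum in Corollary 4. What remains is a question purely about codes, and Theorem 2 determines its answer to within $5e^{-s/15}$. It would be interesting to find the exponential rate at which $Q((k;s))-\mathbb Ef(X)$ tends to zero.
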